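# The Voisin map via two residual intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bai's theorems on the action of the higher-dimensional Voisin maps on top forms and on zero-cycles. The proof uses one device twice: divide the cubic equation by two known linear factors, and take the localized top Chern class of the remaining factor.

## 1. Results

We work over $\mathbb C$, and Chow groups have integer coefficients. Fix $r\ge0$ and a vector space $V$ of dimension $n+1=\binom{r+3}{2}$. Let $Y=\{f=0\}\subset\mathbb P(V)$ be a general cubic. The variety $X$ of $r$-planes in $Y$ is smooth and connected, with trivial canonical bundle.

For general $x\in X$, a unique $(r+1)$-plane is tangent to $Y$ along the $r$-plane $P_x$. It cuts out $2P_x+P_{x'}$ on $Y$. The Voisin map $\Psi:X\dashrightarrow X$ sends $x$ to $x'$ [V1]. It acts on cycles through the closure of its graph.

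**Theorem A.** *For every $r\geq 0$ and $\omega\in H^0(X,K_X)$, we have $\Psi^*\omega=(-2)^{r+1}\omega$. Moreover, $\deg\Psi=4^{r+1}$.*

**Theorem B.** *For $r=2$, we have $\Psi_*z=-8z$ for every $z\in CH_0(X)_{\rm hom}$.*

### Previous work

Theorem A is classical for $r=0$ and due to Voisin for $r=1$ [V1]. Both theorems as stated are due to Bai [B], whose proofs are the only ones I know. Bai proves Theorem A by constructing fixed points of $\Psi$ and computing the differential there. The proof of Theorem B then combines:

1. a decomposition of the graph of $\Psi$ over the universal family of cubics;
2. a proof that $CH_1(F_1(Y))_{\mathbb Q}=\mathbb Q$, where $F_1(Y)$ is the variety of lines;
3. a proof, through nodal cubic fourfolds, that the fixed locus of $\Psi$ is a constant cycle subvariety;
4. a computer calculation of the class of that locus.

It also uses theorems of Otwinowska, Graber–Harris–Starr and Roitman.

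### What is new

Let $F$ be the variety of $(r-1)$-planes in $Y$, a point if $r=0$. Consider flags of vector subspaces $A\subset B\subset V$ with $\dim A=r$ and $\dim B=r+1$. We use the same letters for the tautological bundles, and put
$$\xi=c_1(A^*),\qquad h=c_1(B^*).$$
The flags with $f|_B=0$ form a $\mathbb P^r$-bundle $p:I\to X$, with a second projection $q:I\to F$. Define
$$\tau=q_*p^*:CH_0(X)\to CH_r(F).$$
Thus $\tau[x]=[P_x^\vee]$, where $P_x^\vee\cong\mathbb P^r$ parametrizes the hyperplanes of $P_x$.

**Proposition 1.** *For every $r\geq0$ and $z\in CH_0(X)$,*
$$\Psi_*z=(-2)^{r+1}z+p_*\big((h-2\xi)^{r+1}\cdot q^*\tau(z)\big).$$

**Proposition 2.** *For $r=2$, the map $\tau$ vanishes on $CH_0(X)_{\rm hom}$.*

**Theorem B is immediate from these two propositions.** Theorem A follows from Proposition 1 in a few lines (§4).

The new contributions are the closed formula in Proposition 1 and the direct proofs of both propositions. They replace all of steps 1–4 and the study of fixed points. We use no result of [B], nor the theorems of Graber–Harris–Starr and Roitman. The special case of Otwinowska's theorem that we need is proved in §5.

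**Credit for ideas.** A formula of the shape of Proposition 1 appears in [B, §3.1], with an undetermined class and with Theorem A as an input. For $r=1$, see also [SV]. Lemma 3 is a case of Otwinowska's theorem [O], and its proof follows the method of osculating linear spaces of [ELV, O]. Lemma 4 uses the secant-line geometry of Galkin–Shinder [GS] and Voisin [V3], and is a relative of Voisin's quadratic relation in [V2].

## 2. Standard tools

**(a) Fano schemes** [DM, Théorème 2.1]. Consider a subscheme of $\mathbb P^m$ defined by $c$ equations of degrees $d_1,\dots,d_c$. Put
$$\delta=(k+1)(m-k)-\sum_i\binom{d_i+k}{k}.$$
If $\min(\delta,m-2k-c)\ge0$, its scheme of $k$-planes is nonempty, and is smooth of dimension $\delta$ for general equations. If this minimum is positive, that scheme is connected.

In particular, $X$, $F$ and $I$ are smooth and connected, and
$$\dim I-\dim F=n-r-\tbinom{r+2}{2}=1.$$

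**(b) Localized top Chern classes** [F, §§6.1–6.3, 14.1]. Let $\sigma$ be a section of a rank $e$ bundle $\mathcal R$ on a smooth variety $T$, with zero scheme $Z$. There are homomorphisms $\sigma^!:CH_k(T)\to CH_{k-e}(Z)$, commuting with Chern classes, such that
$$\sigma^![W]=\{c(\mathcal R)\cap s(W\cap Z,W)\}_{k-e}$$
for each $k$-dimensional subvariety $W$. If $Z$ has codimension $e$, then $\sigma^![T]=[Z]$.

We only need Segre classes of regular embeddings $S\subset W$. For these, $s(S,W)=c(N_{S/W})^{-1}\cap[S]$.

**(c) The blow-up formula** [F, Theorem 6.7]. Let $\beta$ be the blow-up of a smooth variety along a smooth subvariety $C$. Let $j$ be the inclusion of the exceptional divisor, $g$ its projection to $C$, and $Q=g^*N_C/\mathcal O(-1)$. The strict transform of a $k$-dimensional subvariety $W\not\subset C$ has class
$$[\widetilde W]=\beta^*[W]-j_*\{c(Q)\cap g^*s(W\cap C,W)\}_k.$$

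**(d) Zero-cycles.** On a smooth connected projective variety $X$, the points of any dense open subset generate $CH_0(X)$. The group $CH_0(X)_{\rm hom}$ is divisible, since it is generated by images of Jacobians of curves.

For Theorem A only, we also use the Mumford–Bloch–Srinivas principle ([BS]; [V4, §10.2]): if $\Gamma\in CH^{\dim X}(X\times X)$ satisfies $\Gamma_*=0$ on $CH_0(X)$, then $\Gamma^*=0$ on $H^0(X,K_X)$.

## 3. Proof of Proposition 1

By (d), it suffices to treat $z=[x]$ with $x$ general. Write $P=P_x=\mathbb P(E)$, and let $\Theta=q^{-1}(P^\vee)$ as a scheme. It parametrizes the flags $A\subset B$ with $A\subset E$ and $f|_B=0$.

### Step 1. General position

We may assume the following.

1. The map $\phi:V\to\operatorname{Sym}^2E^*$, $v\mapsto(\partial_vf)|_E$, is surjective. Its kernel $\Pi\supset E$ then has dimension $r+2$.
2. We have $f|_\Pi=t^2u$, where $t,u$ are independent linear forms and $E=\ker t$. Thus $\Psi(x)$ corresponds to $E'=\ker u$.
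3. We have $\dim\Theta\le r+1$.

Indeed, these are open conditions on the irreducible variety of pairs $(f,E)$ with $f|_E=0$, so it suffices to see that each can be met.

For the first two, take $f=t^2x_0+\sum y_iQ_i(x_0,\dots,x_r)$. Here $(x_0,\dots,x_r,t,y_1,y_2,\dots)$ are coordinates on $V$, and the $Q_i$ form a basis of $\operatorname{Sym}^2E^*$.

For the third, the flags with $A\subset E$ form a variety of dimension $n$. Those with $B=E$ form a $\mathbb P^r$. If $B\ne E$, every cubic on $B$ vanishing on $A$ extends to a cubic on $V$ vanishing on $E$. So $f|_B=0$ imposes $\binom{r+2}{2}=n-r-1$ independent linear conditions on $f$. This gives the bound for general $f$.

Since $\dim I-\dim F=1$, the scheme $\Theta$ has the expected dimension $r+1$. It is therefore a local complete intersection, and
$$[\Theta]=q^*[P^\vee]=q^*\tau[x].\tag{1}$$

### Step 2. The residual section

For $A\in P^\vee$, put
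$$K_A=\{v\in V:(\partial_vf)|_A=0\}=\phi^{-1}(A^\perp\cdot E^*),$$
where $A^\perp\subset E^*$ is the line of equations of $A$. Since $\phi$ is surjective, these spaces form a vector bundle $K$ on $P^\vee$, with
$$K/\Pi\cong A^\perp\otimes E^*\cong\mathcal O(-1)^{\oplus(r+1)}.$$
Consider the projective bundles over $P^\vee$
$$W=\{A\subset B\subset\Pi\}\ \subset\ T=\{A\subset B\subset K_A\},$$
of dimensions $r+1$ and $2r+2$. Put $M=(B/A)^*$, so that $c_1(M)=h-\xi$. The subvariety $W$ is the zero scheme of the natural map $B/A\to K/\Pi$. Hence
$$[W]=(h-2\xi)^{r+1}\cap[T].\tag{2}$$

On $T$, the cubic $f|_B$ vanishes doubly along $A$, by the definition of $K$. It is therefore a section $\sigma$ of the rank $r+1$ subbundle
$$\mathcal R=M^{\otimes2}\otimes B^*\subset\operatorname{Sym}^3B^*.$$
The zero scheme of $\sigma$ is $\Theta$. Indeed, differentiating $f|_B=0$ shows that the condition $B\subset K_A$ holds automatically on the scheme $\Theta$. As $\Theta$ has codimension $r+1$ in $T$, applying $\sigma^!$ to (2) gives
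$$\sigma^![W]=(h-2\xi)^{r+1}\cap[\Theta]\quad\text{in }CH_0(\Theta).\tag{3}$$

### Step 3. Computing the left side of (3)

On $W$, the section factors as $\sigma=(t|_B)^2\cdot u|_B$.

- The form $t|_B$ is a section of $M$. Its zero divisor is $D=\{B=E\}\cong\mathbb P^r$, which $p$ contracts to $x$.
- The form $u|_B$ is a section of $B^*$. It vanishes only at $w=(E\cap E'\subset E')$, which lies outside $D$ and maps to $\Psi(x)$. This zero is simple, because $(A\subset B)\mapsto B$ identifies $W\setminus D$ with the space of hyperplanes of $\Pi$ other than $E$.

Thus $W\cap\Theta=\{w\}\sqcup2D$ as schemes. On $D$, the bundle $B$ is trivial and $\mathcal O_W(D)|_D=M|_D=\mathcal O(-1)$. By (b),
$$\sigma^![W]=[w]+\left\{\frac{(1-2\xi)^{r+1}}{1-2\xi}\cap2[D]\right\}_0=[w]-(-2)^{r+1}\,\xi^r\cap[D].$$
Push this forward to $X$ and use (1) and (3):
$$[\Psi(x)]-(-2)^{r+1}[x]=p_*\big((h-2\xi)^{r+1}\cdot q^*\tau[x]\big).\qquad\blacksquare$$

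For $r=0$, this is the tangent-line relation $[\Psi(x)]+2[x]=h$ on a plane cubic.

## 4. Proof of Theorem A

Write $(h-2\xi)^{r+1}=(-2\xi)^{r+1}+h\gamma$, with $\gamma$ a polynomial in $h$ and $\xi$. The class $\xi$ comes from $F$, and $\xi^{r+1}$ kills the $r$-cycle $\tau(z)$. The class $h$ comes from $X$. So Proposition 1 reads
$$\Psi_*z=(-2)^{r+1}z+h\cdot\Gamma_*z,$$
where $\Gamma$ is the self-correspondence of $X$ given by the composite $p_*\circ\gamma\circ q^*\circ q_*\circ p^*$. By (d),
$$\Psi^*\omega=(-2)^{r+1}\omega+\Gamma^*(h\cup\omega).$$
The last term vanishes because $h\cup\omega\in H^{\dim X+1,\,1}(X)=0$. Finally, for $\omega\neq0$,
$$\deg\Psi\int_X\omega\wedge\bar\omega=\int_X\Psi^*\omega\wedge\overline{\Psi^*\omega}=4^{r+1}\int_X\omega\wedge\bar\omega,$$
and the integral is nonzero. $\blacksquare$

## 5. Proof of Proposition 2 and Theorem B

Now let $r=2$. Then $Y\subset\mathbb P^9$ is a cubic eightfold and $F$ is its variety of lines. Let $H$ be the hyperplane class of $Y$.

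**Lemma 3.** *There is an integer $m>0$ such that $m[P]\in CH_2(Y)$ is the same for all planes $P\subset Y$.*

*Proof.* Let $i:Y\hookrightarrow\mathbb P^9$ be the inclusion. For every $\alpha\in CH_3(Y)$,
$$3H\cdot\alpha=i^*i_*\alpha\in\mathbb ZH^6.\tag{4}$$

Let $G$ be the projective scheme of flags $P\subset L\subset\mathbb P^9$, with $P$ a plane and $L$ a 3-plane, such that $f|_L$ vanishes to order at least three along $P$. For such a flag,
$$3[P]=H^6.\tag{5}$$
Indeed, either $L$ cuts out $3P$ on $Y$, or $L\subset Y$ and $3[P]=3H\cdot[L]=i^*i_*[L]$.

These planes cover $Y$. To see this, fix $y\in Y$ and consider the smooth cubic $Y'=\{f(v)=t^3\}\subset\mathbb P^{10}$. Its lines through $(y:0)$ are parametrized by the intersection of a quadric and a cubic in $\mathbb P^8$. By (a), this intersection contains a plane, since $\delta=18-6-10=2$ and $8-4-2\geq0$. So $(y:0)$ lies on a 3-plane in $Y'$.

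Projection from $(0:1)\notin Y'$ maps this 3-plane isomorphically onto a 3-plane $L\subset\mathbb P^9$. On $L$ we have $f=t^3$, where $t$ is now a linear form, possibly zero, vanishing at $y$. Any plane $P$ with $y\in P\subset\{t=0\}\subset L$ gives a point of $G$.

Hence the universal plane $\mathcal P\to G$ maps onto $Y$. Choose a subvariety of $\mathcal P$ that is generically finite over $Y$, of degree $d>0$. As $Y$ is smooth, the projection formula shows that the image of $CH_2(\mathcal P)$ contains $d\,CH_2(Y)$.

By the projective bundle formula, $CH_2(\mathcal P)$ is generated by $H\cdot CH_3(\mathcal P)$ and the fibres of $\mathcal P\to G$. So (4) and (5) give $3d\,CH_2(Y)\subset\mathbb ZH^6$. Comparing degrees, $3d[P]=dH^6$ for every plane $P\subset Y$. Take $m=3d$. $\blacksquare$

**Lemma 4.** *The class $2m^2[P^\vee]\in CH_2(F)$ is the same for all planes $P\subset Y$.*

*Proof.* Let $\beta:\widetilde{Y^2}\to Y\times Y$ be the blow-up of the diagonal. It is the closure of the set of triples $(y_1,y_2,\ell)$, where $y_1\neq y_2$ are points of $Y$ and $\ell\subset\mathbb P^9$ is the line joining them. The strict transform of $P\times P$ is
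$$\widetilde{P^2}=\{(y_1,y_2,\ell):y_1,y_2\in\ell\subset P\}.$$
The diagonal of $P\times P$ has normal bundle $T_P$, and $c(T_P)=(1+H)^3$. So (c) gives
$$[\widetilde{P^2}]=\beta^*([P]\times[P])-j_*\big\{c(Q)\cap g^*\big((1+H)^{-3}\cap[P]\big)\big\}_4.$$
The first term is quadratic in $[P]\in CH_2(Y)$, and the second is linear. By Lemma 3, the class $m^2[\widetilde{P^2}]$ is independent of $P$.

It remains to find a homomorphism, independent of $P$, that sends $[\widetilde{P^2}]$ to $2[P^\vee]$. On $\widetilde{Y^2}$, let $A$ be the rank two bundle with $\ell=\mathbb P(A)$. Let $M_i\subset A^*$ be the line bundle of linear forms vanishing at $y_i$. The binary cubic $f|_A$ vanishes at $y_1$ and $y_2$. It is therefore a section $\sigma$ of the rank two subbundle
$$\mathcal R=M_1\otimes M_2\otimes A^*\subset\operatorname{Sym}^3A^*.$$
This is clear where $y_1\ne y_2$, and holds everywhere by continuity.

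The zero scheme $Z$ of $\sigma$ is the locus where $\ell\subset Y$. It has a proper map $\lambda:Z\to F$ sending a triple to $\ell$. We obtain a homomorphism
$$\lambda_*\sigma^!:CH_4(\widetilde{Y^2})\to CH_2(F).$$

Since $\widetilde{P^2}\subset Z$, (b) gives $\sigma^![\widetilde{P^2}]=c_2(\mathcal R)\cap[\widetilde{P^2}]$. The fibre of $\widetilde{P^2}\to P^\vee$ over $\ell$ is $\ell\times\ell$. There $\mathcal R$ restricts to $\mathcal O(-1,-1)^{\oplus2}$, whose second Chern class has degree $2$. Hence
$$\lambda_*\sigma^![\widetilde{P^2}]=2[P^\vee].\qquad\blacksquare$$

**Conclusion.** Let $z\in CH_0(X)_{\rm hom}$. By divisibility, $z=2m^2z'$ for some $z'$ of degree zero. Lemma 4 gives $\tau(z)=2m^2\tau(z')=0$, which proves Proposition 2. Proposition 1 now yields
$$\Psi_*z=-8z$$
in $CH_0(X)$, with integer coefficients. This proves Theorem B. $\blacksquare$
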